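\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{commthm}{Commutation Theorem}
\newtheorem*{intthm}{Integrability Theorem}
\newtheorem*{twistthm}{Twisting Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Geodesics with Poisson commuting lengths]{Geodesics with Poisson commuting lengths are disjoint or fill the same subsurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

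\begin{abstract}
By work of Wolpert, Kerckhoff and Goldman, the length of a simple closed geodesic Poisson commutes on Teichm\"uller space with the length of a second geodesic exactly when the two do not cross. We extend this criterion to arbitrary closed geodesics on all finite type hyperbolic surfaces: if the lengths commute, then the geodesics are disjoint or fill the same subsurface. The second alternative occurs in a strong form. On the sphere with $k+1$ cusps, the filling geodesics $x_1^n\cdots x_k^n$, $n\ge 2$, have commuting lengths, and any $k-2$ of these lengths form a completely integrable system.

The criterion comes from a description of the Hamiltonian flow of a geodesic which does not fill. Every orbit twists about every boundary curve of the filled subsurface, always in the same direction and at a speed bounded away from zero.
\end{abstract}

\maketitle

\section{Introduction}

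In 1983 Wolpert \cite{W1} showed that the Weil--Petersson Poisson bracket of two geodesic length functions can be read off at the points where the geodesics cross:
\begin{equation}\label{cosine}
\{\ell_\alpha,\ell_\beta\}=\sum_{P\in\alpha\cap\beta}\cos\theta_P ,
\end{equation}
where $\theta_P$ is the suitably oriented angle at $P$. Thus disjoint geodesics have commuting lengths. The converse holds if $\beta$ is simple, because the Hamiltonian flow of $\ell_\beta$ is then the Fenchel--Nielsen twist, along which the length of any geodesic crossing $\beta$ is strictly convex \cite{K,W1}. This converse underlies Goldman's disjointness criterion in his Lie algebra of curves \cite[Theorem 5.17]{G1}. We study here what commutation says when neither curve is simple.

Much less is known about the flow of a curve with self-intersections. Camacho-Cadena, Farre and Wienhard \cite{CFW} proved that it is a deformation supported on a subsurface containing the curve, and that functions with disjoint supporting subsurfaces commute. They computed the flow of a figure eight, and they raised the problem of describing how the flow conjugates the complementary pieces in general. Later, Camacho-Cadena \cite{C} showed that the orbits of a filling curve are periodic when Teichm\"uller space has dimension two. To our knowledge, there was no general converse for two non-simple curves, and no filling curve was known to have an integrable flow in higher dimension.

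Disjointness criteria inside the Lie algebra (see \cite{Ch,Wa} and the references there) do not decide the question. The map from the Lie algebra to functions has a kernel \cite{DK}, and replacing a curve by a power only rescales its length.

Our two main results follow. The first holds on every orientable hyperbolic surface of finite type, with any fixed boundary lengths.

\begin{commthm}
If the length functions of two closed geodesics Poisson commute, then the geodesics are disjoint or they fill the same subsurface.
\end{commthm}

A simple geodesic fills only an annulus, so this contains the classical criterion. One might expect the second alternative to come only from dependent length functions, or from curves in a pair of pants. That is false.

\begin{intthm}
Let $k\ge3$, and let $\Sigma$ be a sphere with $k+1$ holes, of which the first $k$ have the same length (cusps are allowed). Let $x_1,\dots,x_k$ be standard loops around these $k$ holes. Then the geodesics
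$$\alpha_n=x_1^nx_2^n\cdots x_k^n,\qquad n\ge2,$$
fill $\Sigma$, and their length functions Poisson commute. Any $k-2$ of these functions have independent differentials on a dense open subset of the $(2k-4)$-dimensional Teichm\"uller space. Hence they form a completely integrable system with compact level sets.
\end{intthm}

The Commutation Theorem is deduced from a statement about the flow, which answers the problem of \cite{CFW} qualitatively in the case of Teichm\"uller space. We write $\partial\beta$ for the set of interior simple geodesics which bound the subsurface filled by $\beta$.

\begin{twistthm}
Let $\beta$ be a closed geodesic which does not fill, and take Fenchel--Nielsen coordinates for a pants decomposition containing $\partial\beta$. The Hamiltonian flow of $\ell_\beta$ is complete. On each orbit, the twist about every curve of $\partial\beta$ increases at a rate lying between two positive constants, while the remaining coordinates stay in a compact set.
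\end{twistthm}

The argument runs as follows. By Hamilton's equations, the rate of twisting about $\gamma\in\partial\beta$ is $\partial\ell_\beta/\partial\ell_\gamma$. Increasing $\ell_\gamma$ with the other coordinates fixed is a strip deformation of the filled subsurface, so this rate is positive. The fact that strips lengthen geodesics goes back to Thurston \cite{T}; see also \cite{P,DGK}. The rate tends to zero with $\ell_\gamma$, and this prevents the twists about different boundary curves from compensating each other. It follows that no polynomial in traces which depends on these twists is invariant under the flow.

The commuting functions behind the Integrability Theorem are the coefficients of a transfer matrix trace introduced by Alekseev \cite{A}. What we add is that, at special values of the spectral parameter, this trace is a constant multiple of the trace of a single filling geodesic. We include proofs of commutation and of independence.

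We do not classify the commuting pairs which fill a given subsurface. In particular, we do not know whether two filling geodesics on a closed surface can have commuting, independent lengths. We do show that in genus $g$ a filling geodesic commutes with at most $84(g-1)$ curves in each mapping class group orbit.

Section~\ref{prelim} fixes notation and states the classical results that we use, and Section~\ref{examples} contains first examples. In Section~\ref{growth} we study how the length of a filling geodesic depends on the boundary lengths. The Twisting Theorem is proved in Section~\ref{twist} and the Integrability Theorem in Section~\ref{integrable}. In Section~\ref{main} we prove a stronger form of the Commutation Theorem.

\section{The Poisson bracket and the subsurface filled by a curve}\label{prelim}

Let $\Sigma$ be a compact, connected, oriented surface of negative Euler characteristic, possibly closed. Assign a non-negative number to each boundary component. Denote by $\T$ the Teichm\"uller space of marked hyperbolic structures with geodesic boundary of the assigned lengths, where length zero means a cusp.

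A \emph{curve} is the free homotopy class of an unoriented loop which is not homotopic to a point or into $\partial\Sigma$. We identify a curve $\alpha$ with its geodesic. Its length $\ell_\alpha$ is real analytic on $\T$, and we set $t_\alpha=2\cosh(\ell_\alpha/2)$. A \emph{trace polynomial} is a real polynomial in finitely many of the functions $t_\alpha$. Two curves are \emph{disjoint} if they have no transverse crossing, and they \emph{commute} if $\{\ell_\alpha,\ell_\beta\}$ vanishes identically on $\T$.

\subsection{Coordinates and the bracket}

A \emph{seam} of a pair of pants is a simple geodesic arc which joins two different ends and is perpendicular to the boundary, or runs out a cusp. The two seams which meet a geodesic boundary component have antipodal feet on it. As usual, the twists in the Fenchel--Nielsen coordinates $(\ell_\gamma,\tau_\gamma)$ of a pants decomposition are signed distances between feet of seams. We use the following facts.

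\begin{enumerate}
\item[(F1)] These coordinates are Darboux coordinates for the Weil--Petersson form \cite{W2}. The flow of a function $f$ is given by
$$\dot\tau_\gamma=\partial f/\partial\ell_\gamma,\qquad \dot\ell_\gamma=-\partial f/\partial\tau_\gamma,$$
and a function commutes with $f$ if and only if it is constant along this flow.

\item[(F2)] Along the twist about a simple curve $\gamma$, the function $\ell_\alpha$ is constant if $\alpha$ and $\gamma$ are disjoint, and strictly convex otherwise \cite{K,W1}. The same is then true of $t_\alpha$.

\item[(F3)] Let $\rho$ be a continuous choice of lift of the holonomy to $\SL_2(\R)$. For loops $a$ and $b$ in general position, Goldman's form \cite{G1} of \eqref{cosine} is
$$\{\tr\rho(a),\tr\rho(b)\}=\kappa\sum_{P\in a\cap b}\varepsilon_P\Big(\tr\rho(a_Pb_P)-\tfrac12\tr\rho(a)\tr\rho(b)\Big).$$
Here $\kappa\ne0$ is a constant, $\varepsilon_P$ is the sign of the crossing, and $a_Pb_P$ is the product of the two loops based at $P$.

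\item[(F4)] If $A$, $B$ and $AB$ are the boundary holonomies of a hyperbolic pair of pants, then $\tr A\cdot\tr B\cdot\tr AB<0$ (see \cite{G2}).
\end{enumerate}

\subsection{Filled subsurfaces}

\begin{definition}
If $\beta$ is not a power of a simple curve, $S(\beta)$ denotes the smallest open subsurface with geodesic boundary which contains $\beta$. We denote by $\partial\beta$ the set of simple geodesics in its frontier, other than components of $\partial\Sigma$. If $\beta$ is a power of a simple curve $\gamma$, we set $\partial\beta=\{\gamma\}$. The curve $\beta$ \emph{fills} $\Sigma$ if $\partial\beta$ is empty, or equivalently, if $\beta$ crosses every simple curve.
\end{definition}

Up to isotopy, $S(\beta)$ does not depend on the metric. Each component of $S(\beta)\setminus\beta$ is a disk, or an annulus around a boundary component or a cusp. A curve of $\partial\beta$ may have $S(\beta)$ on both of its sides.

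\section{Examples}\label{examples}

There are two familiar ways for crossing curves to commute. Their length functions can be proportional, which by Horowitz \cite{H} happens even for distinct primitive curves. Or both curves can lie in one pair of pants. In that case both lengths are functions of the three boundary lengths, and they commute by (F1). We now give an example of a third kind, which exists on every closed surface of genus at least two.

\begin{notation}\label{not}
View a sphere with $k+1$ holes as a disk with $k$ holes placed in order on a circle around the center. Let $x_i$ be the loop which leaves the center radially, goes once counterclockwise around the $i$-th hole, and returns. For $I=\{i_1<\dots<i_j\}$ set $x_I=x_{i_1}\cdots x_{i_j}$. This class is represented by the simple loop which goes once around the center, passing outside the $i$-th hole if $i\in I$ and inside it otherwise.

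Lift the holonomy so that each $M_i=\rho(x_i)$ has positive trace, and put $M_I=\rho(x_I)$. If $i$ is larger than every element of $I\neq\emptyset$, then $x_I$, $x_i$ and $x_Ix_i$ bound a pair of pants. So (F4) gives, by induction,
\begin{equation}\label{signs}
\tr M_I=(-1)^{|I|-1}t_I\quad\text{for } I\ne\emptyset,\qquad\text{where } t_I=2\cosh(\ell_{x_I}/2).
\end{equation}
Given $t\ge2$, define $U_0=0$, $U_1=1$ and $U_{n+1}=tU_n-U_{n-1}$. Then $U_n>0$ for $n\ge1$. By the Cayley--Hamilton theorem, every $M\in\SL_2(\C)$ of trace $t$ satisfies
\begin{equation}\label{CH}
M^n=U_nM-U_{n-1}.
\end{equation}
\end{notation}

Every closed surface of genus at least two contains a four-holed sphere whose holes $x_1$ and $x_3$ are glued to each other. These holes have the same trace $t$ in every metric. For $n\ge2$ let $\beta_n=x_1^nx_2x_3^n$. By \eqref{signs} and \eqref{CH},
$$t_{\beta_n}=U_n^2\,t_{123}+U_nU_{n-1}\,(t_{12}+t_{23})+U_{n-1}^2\,t_2 .$$
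Thus each $t_{\beta_n}$ is a function of $t_{12}+t_{23}$ and of the boundary lengths of the four-holed sphere, and so the curves $\beta_n$ commute. Every interior simple curve of the four-holed sphere crosses $x_1x_2$ or $x_2x_3$, so by (F2) it crosses $\beta_n$. Hence all the $\beta_n$ fill this subsurface. Their lengths increase strictly with $n$, and the ratio of any two tends to $1$ as $t_{12}\to\infty$ with the boundary lengths fixed. Therefore no two of them are proportional.

\section{Growth of a geodesic with the boundary}\label{growth}

In this section $\beta$ is not a power of a simple curve. Denote by $S$ the metric completion of $S(\beta)$, and fix a pants decomposition of $S$. We let all boundary lengths of $S$ vary independently in $[0,\infty)$, and denote them by $\lambda=(\lambda_b)$. Denote by $y$ the Fenchel--Nielsen coordinates of the interior pants curves of $S$, and by $H(y,\lambda)$ the length of $\beta$.

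\begin{lemma}\label{even}
The function $H$ is real analytic in $y$ and the numbers $\cosh(\lambda_b/2)$, including where some $\lambda_b$ vanish. In particular, $\partial H/\partial\lambda_b$ is continuous, and it is zero where $\lambda_b=0$.
\end{lemma}

\begin{proof}
The holonomy of a pair of pants is generated by an irreducible pair $A,B$. The map $(A,B)\mapsto(\tr A,\tr B,\tr AB)$ is a submersion at irreducible pairs, so locally $A$ and $B$ can be chosen to depend analytically on these three traces.

The seam between the ends of $A$ and $B$ lies on the geodesic joining the fixed points of the invertible traceless matrix $AB-BA$. This remains true when $A$ or $B$ is parabolic. Hence the axis of each boundary component of positive length, and the feet of the seams on it, depend analytically on the three traces. The pants of $S$ are glued along curves of positive length, using only these data and the twists. So the trace of $\beta$ is analytic in the stated variables.
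\end{proof}

The next lemma is Kerckhoff's properness argument \cite{K}, with the boundary lengths as parameters.

\begin{lemma}\label{proper}
For each $E>0$ and each compact set $K$ of boundary length vectors, the set $\{(y,\lambda):\lambda\in K,\ H(y,\lambda)\le E\}$ is compact.
\end{lemma}

\begin{proof}
Let $c$ be an interior simple geodesic of $S$, and let $N\ge1$ be its intersection number with $\beta$. Then $\beta$ cuts $c$ into at most $N$ embedded arcs. Each arc cuts a disk off a component of $S\setminus\beta$, so it is homotopic, relative to its endpoints, to a part of the frontier of that component lying on $\beta$. Therefore $\ell_c\le 2NH$.

Let $\delta$ be an interior pants curve, and let $\delta'$ be a simple curve crossing $\delta$ and no other pants curve. On the set in question, $\ell_\delta$ and $\ell_{\delta'}$ are bounded. By the collar lemma, $\ell_\delta$ is also bounded away from zero. The length $\ell_{\delta'}$ is a continuous function of $\tau_\delta$, of $\lambda$ and of the lengths of the pants curves, and it is convex and proper in $\tau_\delta$ (see \cite[Chapter 3]{B}). As the other variables range over a compact set, $|\tau_\delta|$ is bounded.
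\end{proof}

The first variation formula in the following proof is the standard one for strip deformations; compare \cite[Section 2]{DGK}.

\begin{lemma}\label{strip}
If $\lambda_b>0$, then $\partial H/\partial\lambda_b>0$.
\end{lemma}

\begin{proof}
Let $Y$ be the pair of pants containing $b$, let $b_1$ and $b_2$ be its other ends, and let $\sigma$ be the seam joining $b_1$ to $b_2$. Let $\eta\subset Y$ be the simple geodesic arc which separates $b_1$ from $b_2$ and is perpendicular to $b$ at both endpoints. By the reflection symmetry of $Y$, the arc $\eta$ meets $\sigma$ perpendicularly at a point $O$.

Attach a funnel to $S$ along $b$, and extend $\eta$ to a complete simple geodesic. Cut along this geodesic and insert the strip bounded by two lines of the hyperbolic plane at distance $s\ge0$. Glue the endpoints of their common perpendicular to the two copies of $O$. Removing the funnel from the result gives a new hyperbolic structure $S_s$ on $S$.

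\smallskip
\textbf{Claim 1:} The only coordinate of $S_s$ which depends on $s$ is $\lambda_b$.

Nothing changes outside $Y$, or near $b_1$ and $b_2$. The two pieces of $\sigma$ and the common perpendicular of the strip form a geodesic, which is the new seam. So the feet of this seam do not move, and neither do the antipodal feet. Hence no twist changes.

\smallskip
\textbf{Claim 2:} For every closed geodesic $c$ of $S$, including $b$,
\begin{equation}\label{variation}
\frac{d\ell_c}{ds}\Big|_{s=0}=\sum_{P\in c\cap\eta}\sin\phi_P\,\cosh r_P ,
\end{equation}
where $\phi_P\in(0,\pi)$ is the angle of the crossing and $r_P$ is the distance from $P$ to $O$ along $\eta$.

Let $G$ be the holonomy of $c$, and consider the lifts of $\eta$ crossed, in order, by one period of the axis of $G$. For the $j$-th of these, let $X_j$ be the Killing field of unit speed translation along its perpendicular at the lift of $O$, directed to the side into which the axis crosses. The holonomy of $c$ in $S_s$ is $\exp(sX_1)\cdots\exp(sX_N)G$. The derivative of its translation length at $s=0$ is the sum of the components of the $X_j$ along the axis of $G$. Each of these components is constant along the axis, so we may evaluate it at the crossing point. There $X_j$ is perpendicular to the lift of $\eta$ and has norm $\cosh r_P$. This proves \eqref{variation}.

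\smallskip
The geodesic $\beta$ crosses $\eta$. Otherwise $\eta$ would lie in the annular component of $S\setminus\beta$ containing $b$, and would be homotopic into $b$. So \eqref{variation} is positive both for $c=\beta$ and for $c=b$. By Claim 1, $\partial H/\partial\lambda_b$ is the quotient of these two numbers.
\end{proof}

\section{The Twisting Theorem}\label{twist}

Fix a curve $\beta$ which does not fill, and a pants decomposition of $\Sigma$ containing $\partial\beta$. If $\beta$ is the $p$-th power of a simple curve $\gamma$, its flow is $\dot\tau_\gamma=p$, and both results of this section are immediate. So we assume that $\beta$ is not of this form.

Set $u=(\ell_\gamma)_{\gamma\in\partial\beta}$ and $\tau=(\tau_\gamma)_{\gamma\in\partial\beta}$, and let $y$ be as in Section~\ref{growth}. Then
$$\ell_\beta=H(y,\lambda(u)).$$
Here $\lambda(u)$ gives the length $u_\gamma$ to the one or two boundary components of $S$ lying over $\gamma$, and the assigned lengths to those lying in $\partial\Sigma$. Put
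$$v_\gamma(y,u)=\frac{\partial}{\partial u_\gamma}H(y,\lambda(u)).$$
By Lemmas~\ref{even} and \ref{strip}, the vector $v=(v_\gamma)$ is defined and continuous for all $u\in[0,\infty)^{\partial\beta}$, and
\begin{equation}\label{speed}
v_\gamma>0\ \text{ if } u_\gamma>0,\qquad v_\gamma=0\ \text{ if } u_\gamma=0 .
\end{equation}

\begin{proof}[Proof of the Twisting Theorem]
The function $\ell_\beta$ depends only on $y$ and $u$. By (F1), its flow fixes $u$ and the coordinates of the pants curves outside the closure of $S(\beta)$, and it satisfies $\dot\tau=v(y,u)$. The flow also preserves $\ell_\beta$, so $y$ stays in a compact set by Lemma~\ref{proper}. By \eqref{speed}, each $v_\gamma$ lies between two positive constants on that set. In particular, no orbit leaves $\T$ in finite time.
\end{proof}

\begin{remark}
The length of a filling curve is proper by Lemma~\ref{proper}. Hence all orbits of a curve are bounded if it fills, and none is bounded if it does not.
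\end{remark}

The following lemma shows that the twists about different boundary curves cannot cancel.

\begin{lemma}\label{nonres}
For each non-zero $m\in\Z^{\partial\beta}$ there is a non-empty open set $W\subset\T$ such that $m\cdot\tau$ is unbounded above and below on the orbit of every point of $W$.
\end{lemma}

\begin{proof}
The statement does not change if $m$ is replaced by $-m$, so assume that some entry of $m$ is positive. Define $u^0$ by $u^0_\gamma=1$ if $m_\gamma>0$, and $u^0_\gamma=0$ otherwise. By \eqref{speed},
$$m\cdot v(y,u^0)>0\quad\text{for all } y .$$

Choose $E$ larger than some value of $H(\,\cdot\,,\lambda(u^0))$. There is a relatively open neighborhood $N$ of $u^0$ in $[0,\infty)^{\partial\beta}$ such that $m\cdot v(y,u)>0$ whenever $u\in N$ and $H(y,\lambda(u))\le E$. Indeed, otherwise Lemma~\ref{proper} would give a convergent sequence of counterexamples, whose limit would satisfy $m\cdot v(y,u^0)\le0$.

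Let $W$ be the set of points of $\T$ with $u\in N$ and $\ell_\beta<E$. It is open and invariant under the flow, and it is non-empty by the continuity of $H$. On an orbit in $W$, the point $(y,u)$ stays in a compact set on which $m\cdot v$ is positive. So the derivative of $m\cdot\tau$ along the orbit is bounded below by a positive constant for all real times.
\end{proof}

\section{An integrable system of filling geodesics}\label{integrable}

Let $\Sigma$ be as in the Integrability Theorem. We use Notation~\ref{not}. The matrices $M_i$ have a common trace $t\ge2$, and both $t$ and $c=\tr(M_1\cdots M_k)$ are constant on $\T$. Set
$$T(z)=\tr\big((1+zM_1)\cdots(1+zM_k)\big)=\sum_{j=0}^k h_jz^j,\qquad h_j=\sum_{|I|=j}\tr M_I .$$
The coefficients $h_0=2$, $h_1=kt$ and $h_k=c$ are constant. The first lemma is due to Alekseev \cite{A}. We prove it directly from Goldman's formula.

\begin{lemma}\label{involution}
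For all $z$ and $w$, we have $\{T(z),T(w)\}=0$.
\end{lemma}

\begin{proof}
Take indices modulo $k$. Put $A_i=1+zM_i$ and $B_i=1+wM_i$, and let
$$A'_i=A_{i+1}\cdots A_{i+k-1},\qquad B'_i=B_{i+1}\cdots B_{i+k-1}.$$

Given $I$ and $J$, draw the simple loops $x_I$ and $x_J$ so that $x_I$ is the outer one in the middle of each gap between holes. They need to cross only near a hole $i$ with $i\notin I$ and $i\in J$. There they cross once just before the hole and once just after it. The first crossing has a sign $\varepsilon$ which does not depend on $i$, and the second has sign $-\varepsilon$. In (F3), the products of traces therefore cancel. Summing over $I$ and $J$ with weights $z^{|I|}w^{|J|}$, we obtain
\begin{equation}\label{sum}
\{T(z),T(w)\}=\kappa\varepsilon w\sum_{i=1}^k\tr\big(A'_iM_iB'_i-A'_iB'_iM_i\big).
\end{equation}

Let $\Phi_i=\tr(A_iA'_iB_iB'_i)$. We have $A_{i+1}A'_{i+1}=A'_iA_i$, and likewise for $B$. Hence
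\begin{align*}
\Phi_i-\Phi_{i+1}&=\tr\big(A'_i(B_iB'_iA_i-A_iB'_iB_i)\big)\\
&=(w-z)\tr\big(A'_iM_iB'_i-A'_iB'_iM_i\big).
\end{align*}
The left sides add up to zero. So \eqref{sum} vanishes for $z\ne w$, and by continuity for all $z$ and $w$.
\end{proof}

\begin{lemma}\label{independent}
The differentials of $h_2,\dots,h_{k-1}$ are linearly independent on a dense open subset of $\T$.
\end{lemma}

\begin{proof}
Let $Q$ be the irreducible quadric surface of matrices of trace $t$ in $\SL_2(\C)$. Set
$$V=\{(M_1,\dots,M_k)\in Q^k:\tr(M_1\cdots M_k)=c\},$$
and write $G=M_1\cdots M_{k-1}$ and $p=\tr G$.

\smallskip
\textbf{Claim 1:} $V$ is irreducible, of dimension $2k-1$.

Every component of $V$ has dimension at least $2k-1$. Consider the projection to $Q^{k-1}$ which forgets $M_k$. Its fiber has dimension at most one unless $G=\pm1$. The condition $G=\pm1$ leaves at most two choices for $M_{k-1}$, so the part of $V$ where it holds has dimension at most $2k-2$. Hence every component has dimension $2k-1$ and dominates $Q^{k-1}$.

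It remains to see that the general fiber is irreducible. If $p\ne\pm2$, diagonalize $G$. The equations $\tr M_k=t$ and $\tr GM_k=c$ determine the diagonal entries of $M_k$. The determinant condition then says that the product of the two other entries is
$$-\frac{p^2-tcp+t^2+c^2-4}{p^2-4}.$$
This defines an irreducible conic for all but finitely many values of $p$. Since $k-1\ge2$, the function $p$ is not constant on $Q^{k-1}$, and Claim 1 follows.

\smallskip
\textbf{Claim 2:} $h_2,\dots,h_{k-1}$ are algebraically independent on $V$.

Choose $k$ distinct lines in $\C^2$. Let $R_i$ be a non-zero nilpotent matrix whose kernel is the $i$-th line, and let $D_i\in Q$ preserve that line. Then $D_i+s_iR_i\in Q$ for every $s_i$, and $\tr(R_1\cdots R_j)\ne0$ for $2\le j\le k$.

Choose real numbers $a_1>\dots>a_{k-1}>0$ which are linearly independent over $\Q$. For large real $s$, put $M_i=D_i+s^{a_i}R_i$ for $i<k$, and
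$$M_k=D_k+\frac{c-\tr(GD_k)}{\tr(GR_k)}\,R_k .$$
This is a point of $V$. As $s\to\infty$, the matrix $s^{-(a_1+\dots+a_{k-1})}G$ tends to $R_1\cdots R_{k-1}$, so $M_k$ stays bounded. It follows that
$$h_j\sim\tr(R_1\cdots R_j)\,s^{a_1+\dots+a_j},\qquad 2\le j\le k-1 .$$
Distinct monomials in $h_2,\dots,h_{k-1}$ thus grow like distinct powers of $s$, which proves Claim 2.

\smallskip
By the two claims, there is a subvariety $Z\subset V$ of dimension at most $2k-2$ outside which $V$ is smooth and the differentials of $h_2,\dots,h_{k-1}$ are independent. The lifted holonomies of the points of $\T$ form a manifold $\mathcal U$ of real points of $V$, of real dimension $(2k-4)+3=2k-1$. The real points of $Z$ have real dimension at most $2k-2$, so some point of $\mathcal U$ lies outside $Z$. At that point, the tangent space of $V$ is the complexified tangent space of $\mathcal U$. Hence the differentials are independent at one point of $\T$, and by analyticity on a dense open set.
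\end{proof}

\begin{proof}[Proof of the Integrability Theorem]
For $n\ge2$ set $r_n=U_n/U_{n-1}>0$. The identity $U_n^2-U_{n+1}U_{n-1}=1$ shows that these numbers decrease strictly. By \eqref{CH},
\begin{equation}\label{special}
\tr\rho(\alpha_n)=(-U_{n-1})^k\,T(-r_n).
\end{equation}
Therefore the curves $\alpha_n$ commute, by Lemma~\ref{involution}.

For $k-2$ distinct values of $n$, the matrix $\big((-r_n)^j\big)$ with $2\le j\le k-1$ is a Vandermonde matrix with rescaled rows, so it is invertible. By \eqref{special} and Lemma~\ref{independent}, the corresponding length functions have independent differentials on a dense open set.

Expanding \eqref{special} with the signs \eqref{signs} gives
$$(-1)^{k-1}\tr\rho(\alpha_n)=\sum_{I\ne\emptyset}U_n^{|I|}U_{n-1}^{k-|I|}\,t_I-2U_{n-1}^k .$$
Let $\gamma$ be a simple curve. Either $\gamma$ crosses one of the pants curves $x_1\cdots x_j$, with $2\le j\le k-1$, or it equals one of them and then crosses $x_jx_{j+1}$. By (F2), the right side is strictly convex along the twist about $\gamma$. So $\alpha_n$ crosses $\gamma$, and $\alpha_n$ fills. Its level sets are compact by Lemma~\ref{proper}.
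\end{proof}

\begin{remark}
By the Liouville--Arnold theorem, the regular common level sets are unions of tori of dimension $k-2$, on which the flows of all the $\alpha_n$ are linear. The smallest independent pair in the family is $x_1^2x_2^2x_3^2x_4^2$ and $x_1^3x_2^3x_3^3x_4^3$, on the sphere with five holes.
\end{remark}

\section{Proof of the main theorem}\label{main}

We return to an arbitrary surface $\Sigma$. Part (2) below is the Commutation Theorem.

\begin{mainthm}
Let $\beta$ be a curve on $\Sigma$.
\begin{enumerate}
\item Every trace polynomial which commutes with $\ell_\beta$ also commutes with $\ell_\gamma$, for each $\gamma\in\partial\beta$.
\item If a curve $\alpha$ commutes with $\beta$ and crosses it, then neither curve is a power of a simple curve, and $S(\alpha)=S(\beta)$.
\item Suppose that $\Sigma$ is closed of genus $g$ and that $\beta$ fills. Then the length of every curve commuting with $\beta$ is minimized at the same point of $\T$ as $\ell_\beta$. Each orbit of the mapping class group contains at most $84(g-1)$ such curves.
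\end{enumerate}
\end{mainthm}

\begin{proof}
(1) We may assume that $\beta$ does not fill, and we use the coordinates of Section~\ref{twist}. The holonomy of any loop can be written as a product of matrices, each of which is either independent of $\tau$ or diagonal with entries $e^{\pm\tau_\gamma/2}$, for some $\gamma\in\partial\beta$. Hence a trace polynomial is a finite sum
$$f=\sum_{m\in\Z^{\partial\beta}}f_m\,e^{m\cdot\tau/2},$$
where the $f_m$ are real analytic functions of the coordinates other than $\tau$.

Suppose that $f$ commutes with $\ell_\beta$, and let $\xi$ be the Hamiltonian vector field of $\ell_\beta$. Then
$$0=\xi f=\sum_m\Big(\xi f_m+\tfrac12(m\cdot v)f_m\Big)e^{m\cdot\tau/2}.$$
The expressions in parentheses do not depend on $\tau$, so all of them vanish. In other words, each term $f_me^{m\cdot\tau/2}$ is constant on every orbit.

Let $m\ne0$, and take an orbit through the open set $W$ of Lemma~\ref{nonres}. On this orbit $f_m$ is bounded, by the Twisting Theorem, while $e^{m\cdot\tau/2}$ takes arbitrarily small values. The constant value of their product is therefore zero. Thus $f_m$ vanishes on $W$, and by analyticity on all of $\T$. We conclude that $f$ does not depend on $\tau$. By (F1), it commutes with $\ell_\gamma$ for each $\gamma\in\partial\beta$.

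(2) Apply (1) to $t_\alpha$. By (F2), $\alpha$ crosses no curve of $\partial\beta$. In the same way, $\beta$ crosses no curve of $\partial\alpha$. Since $\alpha$ crosses $\beta$, neither of them can be a power of a simple curve. The geodesic $\alpha$ is connected, meets $S(\beta)$, and avoids its frontier. Hence $\alpha\subset S(\beta)$, and so $S(\alpha)\subset S(\beta)$. The opposite inclusion holds by symmetry.

(3) By Kerckhoff \cite{K}, the length of a filling curve on a closed surface has exactly one critical point in $\T$, which is its minimum. Let $X$ be this point for $\beta$, and let $\alpha$ commute with $\beta$. Every curve crosses $\beta$, so $\alpha$ fills by (2). The flow of $\ell_\alpha$ preserves $\ell_\beta$, and therefore fixes $X$. So $X$ is the critical point of $\ell_\alpha$.

If $\varphi$ is an orientation preserving mapping class and $\varphi(\alpha)$ also commutes with $\beta$, it follows that $\varphi$ fixes $X$. By Hurwitz's theorem, the stabilizer of $X$ has at most $84(g-1)$ elements.
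\end{proof}

\begin{corollary}
Suppose that two knots in $\Sigma\times[0,1]$ project to curves $\alpha$ and $\beta$ and commute in the Kauffman bracket skein algebra over $\Z[A^{\pm1}]$. Then $\alpha$ and $\beta$ are disjoint or fill the same subsurface.
\end{corollary}

\begin{proof}
To first order at $A=-1$, the commutator of two knots is a non-zero constant multiple of the Poisson bracket of their $\SL_2$ trace functions \cite{BFK}. So $\alpha$ and $\beta$ commute, and part (2) applies.
\end{proof}

\end{document}
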